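\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\bs}{\backslash}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Quantum variance via the pre-trace formula]
{The Quantum Variance of the Modular Surface via the Pre-Trace Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sarnak and Zhao that the quantum
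variance of the modular surface exists for phase space observables, and that on
each cuspidal representation it is the classical variance multiplied by a
central $L$-value. The proof rests on the fact that in the pre-trace formula for
the Hecke operator $T_{q(q+\ell)}$ only the matrices of trace $2q+\ell$
contribute. Their axes join two cusps, and Hecke's integral along these axes
produces the $L$-value.
\end{abstract}

\maketitle

\section{Introduction}

Put $G=PSL(2,\R)$ and $\Gamma=PSL(2,\Z)$, so that $\Gamma\bs G$ is the unit
tangent bundle of $X=\Gamma\bs\HH$. Write $g=n(x)a(y)k_\theta$ with
$0\le\theta<\pi$, where
\[
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad
k_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},
\qquad dg=\frac{dx\,dy}{y^2}\frac{d\theta}{\pi}.
\]
A function has weight $2k$ if $\psi(gk_\theta)=e^{2ik\theta}\psi(g)$. The Hecke
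operators are
\begin{equation}\label{hecke}
T_m\psi(g)=\frac1{\sqrt m}\sum_{d\ell=m}\ \sum_{\nu\bmod\ell}
\psi\bigl(n(\nu/\ell)a(d/\ell)g\bigr).
\end{equation}

Let $\phi_j$ run through an orthonormal basis of Hecke--Maass cusp forms on $X$,
with Laplace eigenvalues $\frac14+t_j^2$. For $s=\frac12+it_j$ the functions
$e_k(g)=y^se^{2ik\theta}$ span a principal series, which we identify with the
representation generated by $\phi_j$ by sending $e_0$ to $\phi_j$. The image
$\phi_{j,k}$ of $e_k$ is the unit vector of weight $2k$ obtained from $\phi_j$ by
the normalized raising and lowering operators. The Wigner distribution of
$\phi_j$ is
\begin{equation}\label{wigner}
\omega_j(\psi)=\sum_{k\in\Z}\int_{\Gamma\bs G}\psi\,\phi_{j,k}\,\overline{\phi_j}\,dg .
\end{equation}

Let $A_0=A_0(\Gamma\bs G)$ consist of the smooth functions of mean zero which
have finitely many weights and decay rapidly. As usual, the last condition means
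that $\psi$ and all its derivatives are $O(\hgt(g)^{-A})$ for every $A$, where
$\hgt(g)=\max_{\gamma\in\Gamma}\im(\gamma gi)$. Our purpose is to give a new
proof of the following two theorems of Sarnak and Zhao \cite{SZ}.

\begin{theorem}\label{thm1}
For all $\psi_1,\psi_2\in A_0$ the limit
\[
Q(\psi_1,\psi_2)=\lim_{T\to\infty}\frac1T\sum_{t_j\le T}
L(1,\sym^2\phi_j)\,\omega_j(\psi_1)\overline{\omega_j(\psi_2)}
\]
exists.
\end{theorem}

The form $Q$ is the quantum variance. Its classical counterpart is the variance
of the geodesic flow,
\begin{equation}\label{V}
V(\psi_1,\psi_2)=\int_{\R}\int_{\Gamma\bs G}\psi_1(ga(e^t))\overline{\psi_2(g)}\,d\omega\,dt,
\qquad d\omega=\frac{dx\,dy}{y^2}\frac{d\theta}{2\pi}=\frac12\,dg .
\end{equation}
By the exponential decay of matrix coefficients \cite{Ra}, this converges, and it
is continuous in $L^2$ on functions of mean zero and given weights. Let $w$
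denote $k_{\pi/2}$ and also the time reversal $g\mapsto gw$. Let $r$ be the
reflection $(x,y,\theta)\mapsto(-x,y,-\theta)$. We write $\psi^\sym$ for the
average of $\psi$ over $H=\{1,w,r,wr\}$ and put
$V^\sym(\psi_1,\psi_2)=V(\psi_1^\sym,\psi_2^\sym)$.

There is an orthogonal decomposition
\begin{equation}\label{decomp}
L^2_{\rm cusp}(\Gamma\bs G)=\bigoplus_\pi U_\pi ,
\end{equation}
in which $U_\pi$ is generated either by a Hecke--Maass form, or by a holomorphic
Hecke eigenform together with its conjugate. Each $U_\pi$ is stable under $G$ and
$r$, and $T_m$ acts on it by a scalar $\lambda_\pi(m)$. Set
$L(s,\pi)=\sum\lambda_\pi(m)m^{-s}$.

\begin{theorem}\label{thm2}
If $\psi_1\in U_\pi\cap A_0$ and $\psi_2\in A_0$, then
\begin{equation}\label{main}
Q(\psi_1,\psi_2)=L(\tfrac12,\pi)\,V^\sym(\psi_1,\psi_2).
\end{equation}
The decomposition \eqref{decomp} diagonalizes both forms. That is, for cuspidal
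$\psi_1,\psi_2\in A_0$ with components $\psi_i^\pi\in U_\pi$,
\[
V^\sym(\psi_1,\psi_2)=\sum_\pi V^\sym(\psi_1^\pi,\psi_2^\pi),\qquad
Q(\psi_1,\psi_2)=\sum_\pi L(\tfrac12,\pi)V^\sym(\psi_1^\pi,\psi_2^\pi).
\]
\end{theorem}

\begin{remark}
The form $Q$ does not depend on a choice of Haar measure, but $V$ does. The
constant in \eqref{main} is $1$ for the measure $d\omega$, which has mass
$\pi/6$. It becomes $1/2$ for $dg$ and $\pi/6$ for the probability measure. This
is consistent with the constant found by Nelson for compact quotients
\cite[Theorem 1 and Remark 3]{N3}.
\end{remark}

\begin{remark}
In \cite[\S5]{SZ} the weights $L(1,\sym^2\phi_j)$ are afterwards removed by a
separate argument, based on zero density estimates. That corollary is not
treated here.
\end{remark}

The proof in \cite{SZ} extends work of Luo and Sarnak \cite{LS1,LS2} and Zhao
\cite{Zh}. It has three stages. Kuznetsov's formula first expresses $Q$ as an
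infinite series of twisted Kloosterman sums. Identities among these sums then
show that the Hecke operators are self-adjoint for $Q$. Finally the eigenvalues
are found from the Watson--Ichino formula and a moment of $GL(3)\times GL(2)$
$L$-functions. Nelson \cite{N1,N3} treats compact quaternionic quotients by the
theta correspondence, the Rallis inner product formula and the orbit method. None
of these tools is needed below. We use Fourier expansions, the spectral theorem
for $X$, Hecke's integral, the bounds \eqref{bounds}, and two classical facts
about $\zeta(s)$.

The argument runs as follows. In Section 2 we write $\psi_2$ as a Poincar\'e
series, which turns $L(1,\sym^2\phi_j)\omega_j(\psi_2)$ into a sum of products
$\lambda_j(n)\lambda_j(n+m)$. By the Hecke relations this is a linear form in the
$\lambda_j(q(q+\ell))$, with $q$ about $T$ and $\ell$ small. This linearization
is due to Luo and Sarnak \cite{LS1}. We carry it out with Helgason's boundary
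values and the Radon transform, in the spirit of Anantharaman and Zelditch
\cite{AZ}.

We depart from the earlier proofs by leaving $\psi_1$ as it is. In Section 3 the
sum of $\lambda_j(N)\omega_j(\psi_1)$ over $t_j\asymp T$ is computed by
integrating the pre-trace formula against $\psi_1$. Trace formulae of this kind
go back to Zagier \cite{Za} and Zelditch \cite{Ze}; see also Bir\'o \cite{Bi}.
When $N$ is about $T^2$, only matrices of very small discriminant
$(\tr\gamma)^2-4N$ contribute. Since
\[
4q(q+\ell)=(2q+\ell)^2-\ell^2,
\]
a single trace survives, and the discriminant is the square $\ell^2$. The
surviving classes give the integrals of $\psi_1$ from $\nu/\ell$ to $\infty$, and
these assemble into the integral of $T_m\psi_1$ from $0$ to $\infty$. Thus the
Hecke operator and the central value appear together. (That square discriminants
lead to central values is familiar from the Shintani lift, see \cite{KS}.) In
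Section 4 we subtract the continuous spectrum and obtain Theorem \ref{thm1}. In
Section 5 one Fourier inversion gives Theorem \ref{thm2}.

Throughout, $e(x)=e^{2\pi ix}$. The number $\ep$ is arbitrarily small, $A$ is
arbitrarily large, and both may change from line to line. Implied constants may
depend on them and on the observables. A quantity is negligible if it is
$O(T^{-A})$, or $O(t^{-A})$ in Section 2.

\section{Poincar\'e Series}

Every $g=(g_{ij})\in G$ with $g_{21}\neq0$ can be written uniquely as
\[
g=n(b)\,w\,n(\xi)a(\eta),\qquad
b=x-y\cot\theta,\quad \xi=g_{21}g_{22}=-\frac{\sin2\theta}{2y},\quad
\eta=g_{21}^2=\frac{\sin^2\theta}{y}.
\]
With $\tau=\xi+i\eta$ we have $gi=b-1/\tau$. The geodesic flow changes only
$\eta$, and the geodesic through $g$ runs from $\beta-\rho$ to $\beta+\rho$,
where $\rho=1/(2\xi)$ and $\beta=b-\rho$. In these coordinates
\begin{equation}\label{haar}
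dg=\frac1\pi\,db\,d\xi\,\frac{d\eta}{\eta}
=\frac1{2\pi}\,d\beta\,\frac{d\rho}{\rho^2}\,\frac{d\eta}{\eta}.
\end{equation}
The Radon transform of a function $f$ on $G$ is
$Rf(\beta,\rho)=\int_0^\infty f\,d\eta/\eta$. The group $H$ acts on
$(\beta,\rho)$ by the four sign changes.

Let $\cS$ be the space of smooth functions on $G$ all of whose invariant
derivatives are $O(\|g\|^{-A})$, where $\|g\|^2=\sum g_{ij}^2$. For $f\in\cS$
put $P_f(g)=\sum_{\gamma\in\Gamma}f(\gamma g)$. Let $\cS_0$ consist of those
$f\in\cS$ for which
\[
f(g)=0\ \text{ if }|\xi|<\delta\quad(\text{for some }\delta>0),
\qquad\int_\R f(n(x)g)\,dx=0\ \text{ for all }g .
\]
This space is stable under $H$. Its elements decay rapidly, with all derivatives
in $(b,\xi,\eta)$, as $|b|+|\xi|+\eta+\eta^{-1}\to\infty$. The next lemma lets us
avoid both incomplete Eisenstein series and any approximation argument.

\begin{lemma}\label{lem1}
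Every $\psi\in A_0$ equals $P_f$ for some $f\in\cS_0$.
\end{lemma}

\begin{proof}
Take a smooth $\chi$ on $\HH$, supported in $|x|\le1$, $y\ge\frac12$ and
independent of $y$ for large $y$, with $\sum_\gamma\chi(\gamma z)=1$. Then
$F=\chi\psi$ lies in $\cS$, $P_F=\psi$ and $\int_GF=0$. Taking primitives
successively in $x$, $\theta$ and $y$, we write $F/y^2$ as a sum of three partial
derivatives of functions in $\cS$. Hence $F=\operatorname{div}Z$, where the
vector field $Z$ has components in $\cS$ with respect to a right invariant frame.

For $\nu=1,\dots,5$ choose $\gamma_\nu\in\Gamma$ with bottom row $(1,\nu)$. Let
$Y_\nu$ be the right invariant field which generates left translation by
$\gamma_\nu^{-1}n(x)\gamma_\nu$. It corresponds to the matrix
$\left(\begin{smallmatrix}\nu&\nu^2\\-1&-\nu\end{smallmatrix}\right)$, so any
three of the $Y_\nu$ are linearly independent. Moreover
\[
\xi(\gamma_\nu g)=(g_{11}+\nu g_{21})(g_{12}+\nu g_{22})
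\]
is a quadratic polynomial in $\nu$ of discriminant $1$. By Lagrange
interpolation, for a small absolute $\delta$ at most two of these five numbers
lie in $[-2\delta,2\delta]$.

Let $0\le\sigma\le1$ be smooth, zero on $[-\delta,\delta]$ and one outside
$[-2\delta,2\delta]$. Put $\sigma_\nu(g)=\sigma(\xi(\gamma_\nu g))$, and regard
the $Y_\nu$ as column vectors. The matrix $M=\sum\sigma_\nu Y_\nu Y_\nu^{\top}$
is then uniformly positive definite. So $Z=\sum F_\nu Y_\nu$ with
$F_\nu=\sigma_\nu Y_\nu^\top M^{-1}Z\in\cS$. Since the $Y_\nu$ preserve Haar
measure, $F=\sum Y_\nu F_\nu$. The function
\[
f(g)=\sum_\nu(Y_\nu F_\nu)(\gamma_\nu^{-1}g)
=\frac{d}{dx}\Big|_{x=0}\sum_\nu F_\nu(\gamma_\nu^{-1}n(x)g)
\]
lies in $\cS_0$, and $P_f=P_F$.
\end{proof}

For $f\in\cS_0$ define
\[
F_m(\rho)=\int_\R Rf^\sym(\beta,\rho)\,e(m\beta)\,d\beta .
\]
This is even in $m$ and in $\rho$. It vanishes if $m=0$ or $|\rho|>1/(2\delta)$,
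and it is $O(|m|^{-A}|\rho|^A)$ together with all its derivatives.

From now on $\phi$ denotes either a $\phi_j$ or an Eisenstein series
$E(\cdot,s)$, where $s=\frac12+it$ and $t>0$. We write $\lambda(n)$ for its Hecke
eigenvalues, which are real, and we define $\phi_k$ and $\omega_\phi$ as in
\eqref{wigner}. In the Eisenstein case $\phi_k$ is the continuation of
$\sum_{\Gamma_\infty\bs\Gamma}e_k(\gamma g)$. Put $L_\phi=L(1,\sym^2\phi_j)$ in
the first case and $L_\phi=\frac12|\zeta(1+2it)|^2$ in the second. We use the
standard bounds
\begin{equation}\label{bounds}
t^{-\ep}\ll L_\phi\ll t^\ep\quad(t\ge1),\qquad
\sum_{n\le x}\lambda(n)^2\ll x^{1+\ep}(1+t)^\ep,\qquad
\#\{t_j\le T\}\ll T^2;
\end{equation}
see \cite{HL,Iw1,Iw2,Ti}. All the $t_j$ are real and exceed $1$.

The Fourier expansion of $\phi_k$ is $\sum_nc(n)J_{n,k}$, with an extra term
$e_k$ in the Eisenstein case. Here
\[
J_{n,k}(g)=\int_\R e_k(wn(-b')g)\,e(nb')\,db'
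\]
is Jacquet's integral, continued from $\re s>\frac12$. For Eisenstein series
$c(n)=\sigma_{1-2s}(|n|)/\zeta(2s)$ if $n\ne0$, and
$c(0)=\zeta(2s-1)/\zeta(2s)$. For cusp forms $c(0)=0$. In both cases
\begin{equation}\label{cn}
c(\pm n)=c(\pm1)\lambda(n)n^{-it}\quad(n\ge1),\qquad |c(\pm1)|^2=\frac1{2L_\phi}.
\end{equation}
Indeed
$J_{n,0}=2\pi^s\Gamma(s)^{-1}|n|^{it}\sqrt y\,K_{it}(2\pi|n|y)e(nx)$ for
$n\neq 0$, and by Rankin--Selberg the coefficient of
$\sqrt y\,K_{it}(2\pi y)e(x)$ in $\phi_j$ has squared modulus
$2\cosh(\pi t)/L_\phi$.

We need the boundary value formula
\begin{equation}\label{boundary}
\sum_k\int_GF\,\phi_k\,dg=\pi\sum_nc(n)\int_GF\,\eta^{s-1}e(nb)\,dg,
\end{equation}
valid for $F\in\cS$ which vanish for $|\xi|<\delta$. It also holds for
$E(\cdot,s)$ with $s>1$. To check it, substitute $b'=b(gk_\vartheta)$ in
Jacquet's integral. Then $db'=d\vartheta/\eta(gk_\vartheta)$ and
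$e_k(wn(-b')g)=\eta(gk_\vartheta)^se^{-2ik\vartheta}$. So for $\re s>\frac12$
the function $J_{n,k}$ is the weight $2k$ component of $\pi\eta^{s-1}e(nb)$, and
\[
\sum_k\int_GFJ_{n,k}\,dg=\pi\int_GF\eta^{s-1}e(nb)\,dg .
\]
The $J_{n,k}(g)$ grow at most polynomially in $n$, $k$ and $\|g\|$, locally
uniformly for $\re s\ge\frac12$, $s\ne\frac12$. (Integrate by parts once if
$n\neq0$, and subtract the leading term at $b'=\infty$ if $n=0$.) Hence
$\int FJ_{n,k}$ decays rapidly in $n$ and $k$. The identity therefore extends to
$\re s=\frac12$ and can be summed over $n$. Finally $\sum_k\int Fe_k=0$, because
$F$ vanishes at $\theta=0$.

\begin{proposition}\label{prop1}
Let $f\in\cS_0$ with $P_f\in A_0$. For $t\ge1$,
\[
L_\phi\,\omega_\phi(P_f)=\frac{2\pi}{t}\sum_{m,n\ge1}\lambda(n)\lambda(n+m)
F_m\Bigl(\frac t{2\pi n}\Bigr)+O(t^{-1+\ep}).
\]
\end{proposition}

\begin{proof}
Put $f_m(\tau)=\int_\R f\,e(mb)\,db$, so that $f_0=0$, and
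$W_m(\xi)=\int_0^\infty f_m(\tau)\,d\eta/\eta$. Unfold \eqref{wigner}, apply
\eqref{boundary} to $F=f\overline\phi$, and insert the Fourier expansion of
$\overline\phi$.

The constant term of an Eisenstein series is a combination of $y^{1/2\pm it}$
with coefficients of modulus one. Its contribution is negligible by partial
integration in $\xi$, since $y=\eta/|\tau|^2$ and $|\xi|\ge\delta$. For $n\neq0$
we have
\[
\overline{J_{n,0}(g)}=\eta^{\bar s}e(-nb)\int_\R|1+v\tau|^{-1+2it}e(-nv)\,dv .
\]
The partial integrals here are bounded polynomially in $|\tau|+\eta^{-1}$, so we
may integrate over $\tau$ first. Up to a negligible error this gives
\begin{equation}\label{unfold}
\omega_\phi(P_f)=\sum_{m,n\ne0}c(n+m)\overline{c(n)}\int_\R B_m(v)e(-nv)\,dv,
\quad B_m(v)=\int_\HH f_m(\tau)|1+v\tau|^{-1+2it}\frac{d\xi\,d\eta}{\eta}.
\end{equation}

We compare $B_m$ with $B_m^0(v)=\int W_m(\xi)e^{2itv\xi}d\xi$. Note that
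\[
\max(|v|\eta,\ \eta/|\tau|)\le|1+v\tau|\le(1+|v|)(1+|\tau|),
\]
and that powers of $|\tau|$ and $\eta^{-1}$ are absorbed by $f_m$. Let
$0\le\nu\le2$. For $|v|\le2t^{-1+\ep}$, Taylor's formula gives
\[
(B_m-B_m^0)^{(\nu)}(v)\ll|m|^{-A}t^{\nu-1+2\ep}.
\]
For $|v|\ge t^{-1+\ep}$ we integrate by parts in $\tau$, using
\[
(\partial_\xi^2+\partial_\eta^2)|1+v\tau|^{\alpha+2}=(\alpha+2)^2v^2|1+v\tau|^\alpha .
\]
Each step gains a factor $((1+|v|)/t|v|)^2$. So in this range
$B_m^{(\nu)}(v)\ll|m|^{-A}t^{-A}(1+|v|)^{-1-\nu}$, and the same holds for
$B_m^0$. Separate the two ranges by a smooth cutoff. Integrate by parts twice in
$v$ in the second range, and also in the first if $|n|>t$. Fourier inversion for
$B_m^0$ now yields
\[
\int_\R B_m(v)e(-nv)\,dv=\frac\pi tW_m\Bigl(\frac{\pi n}t\Bigr)
+O\bigl(|m|^{-A}t^{-2+\ep}(1+|n|/t)^{-2}\bigr).
\]
By \eqref{bounds}, \eqref{cn} and $c(0)\ll t^{1/2+\ep}$, the errors contribute
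$O(t^{-1+\ep})$ to \eqref{unfold}.

In the main term we may assume $|m|\le t^\ep$, and we have $|n|\gg t$. Put
$\rho=t/(2\pi n)$. Then
\[
L_\phi\,c(n+m)\overline{c(n)}=\tfrac12\lambda(|n|)\lambda(|n+m|)
\bigl(e(-m\rho)+O(m^2/t)\bigr),
\]
while $e(-m\rho)W_m(\pi n/t)=\int Rf(\beta,\rho)e(m\beta)\,d\beta$. For
$m,n\ge1$ the product $\lambda(n)\lambda(n+m)$ arises from the four index pairs
$\pm(m,n)$ and $\pm(-m,n+m)$. Replacing $t/(2\pi(n+m))$ by $\rho$ in the last two
costs $O(t^{-1+\ep})$ in all. The four integrals then add up to $4F_m(\rho)$.
\end{proof}

Apply the proposition to $f$ and to $f-f^\sym$. It follows that for
$\psi\in A_0$ and $t\ge1$,
\begin{equation}\label{apriori}
\omega_\phi(\psi)\ll t^\ep,\qquad
\omega_\phi(\psi)=\omega_\phi(\psi^\sym)+O(t^{-1+\ep}).
\end{equation}
For Eisenstein series with $t\le1$ we have $\omega_\phi(\psi)\ll1$ by continuity.

\section{The Pre-Trace Formula}

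In this section $\psi\in A_0$ has weight $2k$. We abbreviate the sum over the
nonconstant spectrum by
\[
\int\Xi(\phi)\,d\phi=\sum_j\Xi(\phi_j)
+\frac1{2\pi}\int_0^\infty\Xi\bigl(E(\cdot,\tfrac12+it)\bigr)\,dt .
\]

The hyperboloid model identifies $\HH$ with $\C$ through
\[
p(g)=\frac{x^2+y^2-1}{2y}+i\,\frac xy .
\]
One has
\begin{equation}\label{p}
p(k_\theta g)=e^{-2i\theta}p(g),\qquad \frac1y=\sqrt{1+|p|^2}-\re p,\qquad
\frac{dx\,dy}{y^2}=\frac{d^2p}{\sqrt{1+|p|^2}} .
\end{equation}
Also $\|g\|^2=2\sqrt{1+|p|^2}$, whence
\begin{equation}\label{trace}
(\tr g)^2\le\|g\|^2+2\le4+|p(g)|^2 .
\end{equation}

Let $h(t)=h_0(t/T)$, with $h_0$ in a fixed bounded subset of
$C_c^\infty(0,\infty)$. As kernel we take the Euclidean Fourier transform
\begin{equation}\label{kappa}
\kappa(p)=\frac1{4\pi^2}\int_0^\infty\!\!\int_0^{2\pi}
h(t)e^{-ik\alpha}\exp\bigl(-it\re(pe^{-i\alpha})\bigr)\,d\alpha\ t\,dt .
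\end{equation}
Then $\kappa(p)=T^2\kappa_0(Tp)$, with $\kappa_0$ in a bounded set of Schwartz
functions. We have $\kappa(e^{i\alpha}p)=e^{-ik\alpha}\kappa(p)$. Since $h$
vanishes near $0$, the function $\kappa$ is orthogonal to all polynomials. Put
\[
\tilde h(t)=\int_\HH\kappa(p)\,y^{1/2+it}\,\frac{dx\,dy}{y^2},
\]
and let $M_N$ be the set of integer matrices of determinant $N$, modulo $\pm1$.
We regard these as elements of $G$ after dividing by $\sqrt N$.

\begin{lemma}\label{lem2}
For $t\ge0$ we have $\tilde h(t)-h(t)\ll T^{-1+\ep}(1+t/T)^{-A}$. For $N\ge1$,
\begin{equation}\label{pretrace}
\sqrt N\int\tilde h(t)\lambda(N)\,\omega_\phi(\psi)\,d\phi
=\int_{\Gamma\bs G}\psi(g)\sum_{\gamma\in M_N}\kappa(p(g^{-1}\gamma g))\,dg .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{p}, $y^{1/2+it}(1+|p|^2)^{-1/2}=e^{it\re p}+O(|p|+t|p|^2)$. So Fourier
inversion gives $\tilde h(t)=h(t)+O(T^{-1}+tT^{-2})$. Partial integration in
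$\log y$ gives $\tilde h(t)\ll(T/t)^A$. Together these prove the first claim.

The function $g\mapsto\int_G\phi(gg')\kappa(p(g'))\,dg'$ is a vector of weight
$-2k$ in the representation generated by $\phi$, hence a multiple of
$\phi_{-k}$. Replacing $\phi$ by $e_0$ and taking $g=1$, we see that the multiple
is $\tilde h(t)$. Now $\sum_{\gamma\in M_N}\kappa(p(g^{-1}\gamma g'))$ is, in the
variable $g'$, a smooth rapidly decaying function on $X$. By the spectral theorem
\cite[Theorems 4.7 and 7.3]{Iw2} it equals
\[
\text{constant}+\sqrt N\int\tilde h(t)\lambda(N)\,\phi_{-k}(g)\overline{\phi(g')}\,d\phi,
\]
where the constant does not depend on $g$. Put $g'=g$ and integrate against
$\psi$, which has mean zero. The rapid decay of $\tilde h$ and $\psi$ allows
termwise integration.
\end{proof}

Let $\|\psi\|_*=\sup_g\hgt(g)|\psi(g)|$. The element $n(\nu/\ell)a(y)n(x)$ has
height at least $y$, and also at least $1/(\ell^2y(1+x^2))$. Therefore
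\begin{equation}\label{Z}
Z_{\nu/\ell}(x):=\int_0^\infty\psi\bigl(n(\nu/\ell)a(y)n(x)\bigr)\frac{dy}y
\ll\|\psi\|_*\log\bigl(2\ell(1+|x|)\bigr).
\end{equation}
The next proposition is the key step.

\begin{proposition}\label{prop2}
If $1\le\ell\le T^\ep$ and $T^{1-2\ep}\le q\le T^{1+\ep}$, then
\[
\int\tilde h(t)\lambda(q(q+\ell))\,\omega_\phi(\psi)\,d\phi
=\frac1q\sum_{\nu\bmod\ell}\int_\R\kappa\Bigl(\frac\ell q(1+ix)\Bigr)
Z_{\nu/\ell}(x)\,dx+O(T^{O(\ep)}).
\]
\end{proposition}

\begin{proof}
Take $N=q(q+\ell)$ in \eqref{pretrace}. Sort the integer matrices $\gamma$ by
their trace, which we may take nonnegative. The discriminant is
\[
D=(\tr\gamma)^2-4N=(\tr\gamma)^2-(2q+\ell)^2+\ell^2 .
\]
If $\tr\gamma\ne2q+\ell$, then $D$ has the sign of $\tr\gamma-2q-\ell$, and
$|D|\ge q$ for large $T$. In that case
\begin{equation}\label{gap}
T\sqrt{|D|/N}\ge T^{1/3}.
\end{equation}

\emph{(i) The terms with $\tr\gamma>2q+\ell$.} By \eqref{trace} and \eqref{gap},
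$T|p(g^{-1}\gamma g)|\ge T^{1/3}$ for all $g$. Hence
\[
\kappa(p(g^{-1}\gamma g))\ll T^{-A}(1+|p(g^{-1}\gamma g)|)^{-5}
\ll T^{-A}N^5\|g\|^{20}\|\gamma\|^{-10},
\]
where $\|\gamma\|$ is the norm of the integer matrix. Summing over $\gamma$ and
integrating against $\psi$ over the standard fundamental domain, we find that
these terms are negligible.

\emph{(ii) The terms with $\tr\gamma<2q+\ell$.} These are elliptic. By the
reduction theory of binary quadratic forms they fall into $O(N^{O(1)})$ classes
under conjugation by $\Gamma$. Up to the order of its centralizer, a class
contributes
\[
\int_G\psi(g_0g)\,\kappa(p(g^{-1}k_\vartheta g))\,dg,
\]
where $g_0\in G$ and $4\sin^2\vartheta=|D|/N$. The integrand has weight zero. So
we may let $g$ run over the positive symmetric matrices, with coordinate
$v=p(g)$. For these,
\[
p(g^{-1}k_\vartheta g)=2v'\sin\vartheta,\qquad
v'=-v\bigl(\sqrt{1+|v|^2}\,\sin\vartheta+i\cos\vartheta\bigr).
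\]
We have $|v'|^2=|v|^2+|v|^4\sin^2\vartheta$. So $v\mapsto v'$ is a diffeomorphism
of $\C$ with Jacobian at least $1$, and it depends smoothly on $\vartheta$. The
integral thus takes the form $\int_\C B(v')\kappa(2v'\sin\vartheta)\,d^2v'$. Here
$B$ is bounded, and its derivatives are bounded on $|v'|\le1$, uniformly in $g_0$
and $\vartheta$. Since $\kappa$ is orthogonal to polynomials, we may subtract a
Taylor polynomial from $B$ and so replace it by $O(|v'|^A)$. The integral is
therefore $O(T^2|T\sin\vartheta|^{-A-2})$, which is negligible by \eqref{gap}.

\emph{(iii) The terms with $\tr\gamma=2q+\ell$.} The eigenvalues of $\gamma$ are
$q+\ell$ and $q$. Move a primitive eigenvector for $q+\ell$ to the first basis
vector. This shows that $\gamma$ is conjugate, by a unique element of $\Gamma$,
to exactly one of
\[
\begin{pmatrix}q+\ell&-\nu\\0&q\end{pmatrix}
=\sqrt N\,n(\nu/\ell)\,a(1+\sigma)\,n(-\nu/\ell),\qquad
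0\le\nu<\ell,\quad\sigma=\frac\ell q .
\]
Unfold each class to $G$ and write $g=n(\nu/\ell)a(y)n(x)k_\theta$, so that
$dg=dx\,(dy/y)\,d\theta/\pi$. The class contributes
$\int_\R\kappa(p_x)Z_{\nu/\ell}(x)\,dx$, where
\[
p_x=p\bigl(n(\sigma x)a(1+\sigma)\bigr)=\sigma(1+ix)+O(\sigma^2(1+x^2)),
\qquad \im p_x=\frac{\sigma x}{1+\sigma}.
\]
By the mean value theorem,
\[
\kappa(p_x)-\kappa(\sigma(1+ix))\ll T^3\sigma^2(1+x^2)(1+T\sigma|x|)^{-A}.
\]
Now $T^{-\ep}\le T\sigma\le T^{3\ep}$ and $N^{-1/2}=q^{-1}(1+O(\sigma))$, so the
proposition follows from \eqref{Z}.
\end{proof}

We can now evaluate the variance sum over the whole spectrum. Given
$f\in\cS_0$, define for $m\ge1$
\begin{equation}\label{Phi}
\Psi_m(z)=\frac{\overline{F_m(|z|/m)}}{2\pi|z|^2}\Bigl(\frac z{|z|}\Bigr)^{-k},
\qquad
\Phi_m(x)=\iint_{\R^2}\Psi_m(x'+iy')\,e(-x'-xy')\,dx'dy' .
\end{equation}
The bounds for $F_m$ show that $\Psi_m\in C_c^\infty(\C)$ and that
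$\Phi_m(x)\ll m^{-A}(1+|x|)^{-A}$. Put
\begin{equation}\label{Q0}
Q_0(\psi,f)=\sum_{m\ge1}\sqrt m\int_\R\Phi_m(x)\int_0^\infty
(T_m\psi)(a(y)n(x))\,\frac{dy}y\,dx .
\end{equation}
By \eqref{hecke},
\begin{equation}\label{assemble}
\sqrt m\int_0^\infty(T_m\psi)(a(y)n(x))\,\frac{dy}y
=\sum_{\ell\mid m}\ \sum_{\nu\bmod\ell}Z_{\nu/\ell}(x).
\end{equation}
So \eqref{Z} shows that \eqref{Q0} converges absolutely, and that
$Q_0(\psi,f)\ll_{f,k}\|\psi\|_*$.

\begin{proposition}\label{prop3}
Let $f\in\cS_0$ with $P_f\in A_0$, and let $u\in C_c^\infty(0,\infty)$ have
integral $1$. Then
\[
\int u(t/T)\,L_\phi\,\omega_\phi(\psi)\overline{\omega_\phi(P_f)}\,d\phi
=T\,Q_0(\psi,f)+O(T^{1/2+\ep}).
\]
\end{proposition}

\begin{proof}
Insert Proposition \ref{prop1}. We may restrict to $m\le T^\ep$ and
$T\ll n\le T^{1+\ep}$. The product $\lambda(n)\lambda(n+m)$ then carries the
weight
\[
h_{m,n}(t)=\frac{2\pi}t\,u\Bigl(\frac tT\Bigr)
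\overline{F_m\Bigl(\frac t{2\pi n}\Bigr)} .
\]
The functions $Th_{m,n}$ satisfy the hypothesis on $h$, uniformly in $m$ and $n$.
By Lemma \ref{lem2} and \eqref{bounds}, the left side of the proposition equals
\[
\sum_{m,n}\int\tilde h_{m,n}(t)\lambda(n)\lambda(n+m)\,\omega_\phi(\psi)\,d\phi
+O(\mathcal E),\qquad
\mathcal E=T^{-1+\ep}\int\frac{|\omega_\phi(\psi)|}{(1+t/T)^{A}}\,d\phi .
\]
The Hecke relations give
\[
\lambda(n)\lambda(n+m)=\sum_{d\mid(m,n)}\lambda(q(q+\ell)),\qquad n=dq,\quad m=d\ell .
\]
Apply Proposition \ref{prop2} to each term. With a total error $T^{O(\ep)}$ we
obtain
\begin{equation}\label{sumq}
\sum_m\sum_{d\ell=m}\ \sum_{\nu\bmod\ell}\int_\R
\Bigl[\sum_q\frac1q\,\kappa_{m,dq}\Bigl(\frac\ell q(1+ix)\Bigr)\Bigr]
Z_{\nu/\ell}(x)\,dx,
\end{equation}
where $\kappa_{m,n}$ is the kernel attached to $h_{m,n}$. The range
$|x|>T^{2\ep}$ is negligible. After discarding it, we may let $q$ run over all
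positive integers. By \eqref{kappa} the bracket then equals
\[
\int_0^\infty u\Bigl(\frac tT\Bigr)\sum_{q\ge1}\frac1q\,
\Omega\Bigl(\frac t{2\pi dq}\Bigr)dt,\qquad
\Omega(\rho)=\frac{\overline{F_m(\rho)}}{2\pi}\int_0^{2\pi}
e^{-ik\alpha}e\bigl(-m\rho(\cos\alpha+x\sin\alpha)\bigr)d\alpha .
\]
The summand has total variation $O(T^{-1+O(\ep)})$ in $q$. With this error, the
sum over $q$ equals $\int_0^\infty\Omega(\rho)\,d\rho/\rho$. That integral is
$\Phi_m(x)$, as we see on putting $x'+iy'=m\rho e^{i\alpha}$. So the bracket is
$T\Phi_m(x)+O(T^{O(\ep)})$. By \eqref{assemble} and the decay of $\Phi_m$, the
sum \eqref{sumq} is $TQ_0(\psi,f)+O(T^{O(\ep)})$.

It remains to bound $\mathcal E$. Its continuous part is $O(T^\ep)$ by
\eqref{apriori}. Suppose that
\[
\sum_{t_j\le T}L_{\phi_j}|\omega_j(\psi)|^2\ll T^{\mu+\ep}\qquad(T\ge1).
\]
Then $\mathcal E\ll T^{\mu/2+\ep}$ by Cauchy's inequality and \eqref{bounds}.
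Trivially $\mu=2$ is admissible, so the formula of the proposition holds with
error $O(T^{1+\ep})$. Use it with $P_f=\psi$ and $u\ge0$. All terms on the left
are then nonnegative, so $\mu=1$ is admissible. Hence
$\mathcal E\ll T^{1/2+\ep}$.
\end{proof}

\section{The Continuous Spectrum}

For observables which are not cuspidal, the Eisenstein series can contribute to
the main term in Proposition \ref{prop3}. We show that their contribution is a
form of rank one. The distributions $\omega_\phi$ for Eisenstein series were
studied by Luo and Sarnak \cite{LS1} and Jakobson \cite{Ja}, and the shifted
divisor sums below were treated spectrally by Young \cite{Yo}. We need only a
mean square estimate, and this is elementary. We use the following two facts
\cite[Chapters V and VII]{Ti}:
\begin{equation}\label{zeta}
\zeta(\tfrac12+it)\ll(1+|t|)^{1/6+\ep},\qquad
\int_1^T|\zeta(1+2it)|^2dt\sim\zeta(2)T .
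\end{equation}
For $f\in\cS_0$ put $\Lambda(f)=\Lambda^++\Lambda^-$, where
\[
\Lambda^\pm=\sum_{m\ge1}\sigma_{-1}(m)\int_0^\infty F_m(\rho)\,e(\pm m\rho)\,\frac{d\rho}{\rho^2}.
\]

\begin{proposition}\label{prop4}
Let $f_1,f_2\in\cS_0$ with $P_{f_1},P_{f_2}\in A_0$. Let $u$ be as in Proposition
\ref{prop3}, and write $\phi=E(\cdot,\frac12+it)$. Then
\[
\lim_{T\to\infty}\frac1{2\pi T}\int_0^\infty u(t/T)\,L_\phi\,
\omega_\phi(P_{f_1})\overline{\omega_\phi(P_{f_2})}\,dt
=\frac{\Lambda(f_1)\overline{\Lambda(f_2)}}{\pi\zeta(2)} .
\]
Moreover $\Lambda(f)=0$ if $P_f$ is cuspidal.
\end{proposition}

\begin{proof}
Let $f$ be $f_1$ or $f_2$, and let $t\asymp T$. Since
$\lambda(n)=\sum_{a\mid n}(a^2/n)^{it}$ is real,
\[
\lambda(n)\lambda(n+m)=\sum_{a_1\mid n}\ \sum_{a_2\mid n+m}
\Bigl(\frac{a_1}{a_2}\Bigr)^{2it}\Bigl(1+\frac mn\Bigr)^{it}.
\]
Passing to the complementary divisors conjugates a term, and it inverts the ratio
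$a_1a_2/\sqrt{n(n+m)}$. Let $\chi(x)$ be $1$, $\frac12$, $0$ for $x<1$, $x=1$,
$x>1$ respectively. We may insert $\chi$ of this ratio if we add the conjugate
terms. Extract the common factor $d$ of $a_1$ and $a_2$, which divides $m$.
Proposition \ref{prop1} then becomes
\[
L_\phi\,\omega_\phi(P_f)=\sum_\pm\sum_{(a_1,a_2)=1}
\Bigl(\frac{a_1}{a_2}\Bigr)^{\pm2it}C^\pm_{a_1,a_2}(t)+O(T^{-1+\ep}),
\]
where
\[
C^\pm_{a_1,a_2}(t)=\sum_{m\ge1}\sum_{d\mid m}\
\sum_{\substack{n\ge1\\ da_1\mid n,\ da_2\mid n+m}}
\chi\Bigl(\frac{d^2a_1a_2}{\sqrt{n(n+m)}}\Bigr)\,
\frac{2\pi}t\,e^{\pm itm/n}F_m\Bigl(\frac t{2\pi n}\Bigr).
\]
Here $n+m\ge a_1a_2$, so the terms with $a_1a_2>T^{1+\ep}$ are negligible in
total.

The variable $n$ runs over one class modulo $da_1a_2$, and the summand has total
variation $O(m^{-A}T^{-1})$ in $n$. With this error the sum over $n$ is
$(da_1a_2)^{-1}$ times the corresponding integral. Since
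$1-\chi\le d^2a_1a_2/n$ and $n\gg T$, we may drop $\chi$ from the integral with
the same error. As $0\le1-e^{-x}\le x$, we arrive at
\[
C^\pm_{a_1,a_2}(t)=\Lambda^\pm\,\frac{e^{-a_1a_2/T}}{a_1a_2}+D^\pm_{a_1,a_2}(t),
\qquad D^\pm_{a_1,a_2}(t)\ll T^{-1}.
\]
The main term does not depend on $t$. So the same argument, applied after
differentiating in $t$, shows that the first two derivatives of
$D^\pm_{a_1,a_2}$ are $O(T^{-2})$ and $O(T^{-3})$.

There are $O(T^{1+2\ep})$ coprime pairs with $a_1a_2\le T^{1+\ep}$, and the
numbers $\log(a_1/a_2)$ are $\gg T^{-1-\ep}$ apart. Insert a smooth majorant,
open the square and integrate by parts twice. This gives
\[
\int_{t\asymp T}\Bigl|\sum_{\substack{(a_1,a_2)=1\\a_1a_2\le T^{1+\ep}}}
\Bigl(\frac{a_1}{a_2}\Bigr)^{\pm2it}D^\pm_{a_1,a_2}(t)\Bigr|^2dt\ll T^{O(\ep)} .
\]
For the main terms, Mellin inversion gives
\begin{align*}
\sum_{(a_1,a_2)=1}\Bigl(\frac{a_1}{a_2}\Bigr)^{\pm2it}\frac{e^{-a_1a_2/T}}{a_1a_2}
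&=\frac1{2\pi i}\int_{(1)}
\frac{\zeta(1+z+2it)\zeta(1+z-2it)}{\zeta(2+2z)}\,\Gamma(z)T^z\,dz\\
&=\frac{|\zeta(1+2it)|^2}{\zeta(2)}+O(T^{-1/6+\ep}).
\end{align*}
Here we moved the contour to $\re z=-\frac12$ and used \eqref{zeta}; the residues
at $z=\pm2it$ are exponentially small. Thus $L_\phi\,\omega_\phi(P_f)$ differs
from $\Lambda(f)|\zeta(1+2it)|^2/\zeta(2)$ by a function whose squared modulus
has integral $O(T^{2/3+\ep})$ over $t\asymp T$. Recall that
$L_\phi=\frac12|\zeta(1+2it)|^2$. The limit now follows from Cauchy's inequality,
\eqref{bounds} and \eqref{zeta}.

If $P_f$ is cuspidal then so is $P_{f^\sym}$, which is therefore orthogonal to
the Eisenstein series of every weight. Apply \eqref{boundary} to $F=f^\sym$ and
$E(\cdot,s)$ with $s>1$. The term $n=0$ vanishes because $f^\sym\in\cS_0$, so
\[
\pi\sum_{n\ne0}\sigma_{1-2s}(|n|)\int_Gf^\sym\,\eta^{s-1}e(nb)\,dg=0 .
\]
Let $s\to1$. By \eqref{haar} and $b=\beta+\rho$, the left side tends to
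$\Lambda(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $\psi_i=P_{f_i}$ by Lemma \ref{lem1}, and extend $Q_0$ to all
$\psi_1\in A_0$ by linearity. Propositions \ref{prop3} and \ref{prop4} show that
\begin{equation}\label{Q}
\lim_{T\to\infty}\frac1T\sum_ju\Bigl(\frac{t_j}T\Bigr)L(1,\sym^2\phi_j)\,
\omega_j(\psi_1)\overline{\omega_j(\psi_2)}
=Q_0(\psi_1,f_2)-\frac{\Lambda(f_1)\overline{\Lambda(f_2)}}{\pi\zeta(2)}
\end{equation}
for every $u\in C_c^\infty(0,\infty)$ of integral $1$. Suppose that
$\psi_1=\psi_2$, so that the terms being weighted are nonnegative. Approximate
the indicator function of $(\frac12,1]$ from above and below by smooth functions,
and then sum over dyadic intervals. It follows that the limit $Q(\psi_1,\psi_1)$
exists and equals \eqref{Q}. By polarization the same is true for all
$\psi_1,\psi_2$.
\end{proof}

\section{The Eigenvalues of $Q$}

Let $\psi\in U_\pi$ have weight $2k$, and let $\psi_2=P_f\in A_0$ with
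$f\in\cS_0$. We prove \eqref{main} for this pair. The case of a general
$\psi_1\in U_\pi\cap A_0$ follows by linearity.

If $k$ is odd then $w\psi=-\psi$, so $\psi^\sym=0$. By \eqref{apriori} we have
$Q(\psi,\psi)=0$, and by Cauchy's inequality both sides of \eqref{main} vanish.
So let $k$ be even. The Fourier expansion of $\psi$ reads
\begin{equation}\label{fourier}
\psi(g)=\sum_{m\ge1}\frac{\lambda_\pi(m)}{\sqrt m}\,\cW(a(m)g),\qquad
\cW(n(x)a(y)k_\theta)=e^{2ik\theta}\sum_\pm e(\pm x)\,\cW_\pm(y).
\end{equation}
About the Whittaker functions $\cW_\pm$ we need only the bound
$\cW_\pm(y)\ll y^{1/4}e^{-y}$. Both variances will be expressed through the
numbers
\[
I_m=\frac1{2\pi}\int_0^\infty R\cW(0,\rho)\,\overline{F_m(\rho/m)}\,\frac{d\rho}{\rho^2}.
\]

\begin{proposition}\label{prop5}
We have
\[
V^\sym(\psi,P_f)=\sum_{m\ge1}\sqrt m\,\lambda_\pi(m)I_m,\qquad
Q(\psi,P_f)=L(\tfrac12,\pi)\sum_{m\ge1}\sqrt m\,\lambda_\pi(m)I_m .
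\]
\end{proposition}

\begin{proof}
The form $V$ is unchanged when an element of $H$ is applied to both arguments.
Hence, after unfolding,
\[
V^\sym(\psi,P_f)=V(\psi,P_{f^\sym})
=\frac12\int_0^\infty\int_G\psi(ga(y))\,\overline{f^\sym(g)}\,dg\,\frac{dy}y .
\]
Insert \eqref{haar} and \eqref{fourier}, and integrate over $\beta$ first. What
remains converges absolutely, because the Fourier transform of $f^\sym$ in
$\beta$ decays rapidly and $R|\cW_\pm|(0,m\rho)\ll|m\rho|^{1/4}$. Left
multiplication by $a(m)$ sends the geodesic $(\beta,\rho)$ to $(m\beta,m\rho)$.
We therefore get
\[
V^\sym(\psi,P_f)=\frac1{4\pi}\sum_{m\ge1}\frac{\lambda_\pi(m)}{\sqrt m}
\int_\R R\cW(0,m\rho)\,\overline{F_m(\rho)}\,\frac{d\rho}{\rho^2}.
\]
Since $k$ is even, the integrand is even in $\rho$. This gives the first formula.

As $\psi$ is cuspidal, \eqref{Q} and Proposition \ref{prop4} give
$Q(\psi,P_f)=Q_0(\psi,f)$. Hecke's identity
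\[
\int_0^\infty\psi(a(y)n(x))\,y^\sigma\frac{dy}y
=L(\tfrac12+\sigma,\pi)\int_0^\infty\cW(a(y)n(x))\,y^\sigma\frac{dy}y
\]
follows from \eqref{fourier} when $\re\sigma$ is large, and it continues
analytically to $\sigma=0$. So \eqref{Q0} becomes
\begin{equation}\label{last}
Q(\psi,P_f)=L(\tfrac12,\pi)\sum_{m\ge1}\sqrt m\,\lambda_\pi(m)
\sum_\pm\int_0^\infty\cW_\pm(y)\int_\R\Phi_m(x)e(\pm xy)\,dx\,\frac{dy}y .
\end{equation}
By Fourier inversion in \eqref{Phi}, and because $\Psi_m$ is even,
\[
\int_\R\Phi_m(x)e(\pm xy)\,dx=\int_\R\Psi_m(x'\pm iy)e(-x')\,dx'
=\int_\R\Psi_m(x-iy)e(\pm x)\,dx .
\]
With $z=x+iy$, the sum over $\pm$ in \eqref{last} is therefore
\[
\frac1{2\pi}\int_\HH\cW(n(x)a(y))\Bigl(\frac z{|z|}\Bigr)^k\,
\frac{\overline{F_m(|z|/m)}}{|z|^2}\,\frac{dx\,dy}y .
\]
The geodesic $(0,\rho)$ lies over the semicircle $|z|=\rho$, and along it
$e^{2i\theta}=-z/\rho$. So $\cW(n(x)a(y))(z/|z|)^k$ is the value of $\cW$ on this
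geodesic. Also $dx\,dy/y$ is $d\rho$ times hyperbolic arc length. The last
integral is thus $I_m$, which proves the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Proposition \ref{prop5} gives \eqref{main}. The spaces $U_\pi$ are mutually
orthogonal and stable under $G$ and $H$. Hence
$V^\sym(\psi_1^\pi,\psi_2)=V^\sym(\psi_1^\pi,\psi_2^\pi)$, and the expansion of
$V^\sym$ follows from its continuity in $L^2$.

For cuspidal $\psi_1\in A_0$ the series $\sum_\pi\psi_1^\pi$ converges in every
$L^2$ Sobolev norm. It then converges in $\|\cdot\|_*$ as well. Indeed, high in
the cusp a cuspidal $\psi$ satisfies $|\psi|\le\sup_x|\partial_x^2\psi|$. The
right side is $O(y^{-2})$ times the size of the invariant derivatives of order
two, and by Sobolev's inequality these are $O(y^{1/2})$ times a Sobolev norm.

On cuspidal functions of given weights, $Q(\cdot,P_f)=Q_0(\cdot,f)$ is continuous
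for $\|\cdot\|_*$. Therefore
\[
Q(\psi_1,\psi_2)=\sum_\pi Q(\psi_1^\pi,\psi_2)
=\sum_\pi L(\tfrac12,\pi)V^\sym(\psi_1^\pi,\psi_2^\pi).\qedhere
\]
\end{proof}

\end{document}
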